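\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\subjclass[2020]{60B20, 05C50, 05C80, 60F10}
\keywords{Spectral outliers, Rademacher matrices, random lifts, non-backtracking matrix}
\title[Outliers of randomly signed matrices]{On the spectral outliers of randomly signed matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for a symmetric matrix with independent random signs to have no spectral outliers with overwhelming probability. Consider a doubly stochastic variance profile with small entries. For $\theta\geq1$, let $J(\theta)$ be the least squared Euclidean norm of a $[0,1]$-valued weighting of the entries for which the non-backtracking spectral radius reaches $\theta$. Up to an arbitrarily small relative error in the level, the probability that the norm exceeds $\theta+1/\theta$ lies between
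\[
e^{-CJ(\theta)}\quad\text{and}\quad 2n\,e^{-cJ(\theta)}.
\]
The condition is therefore that $J(\theta)/\log n\to\infty$ for every $\theta>1$. We prove the same statement for regular graphs, uniformly in the degree $d\geq3$. This characterizes the graphs whose random $2$-lifts have nearly Ramanujan new spectrum with overwhelming probability.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A basic question about a random matrix is whether its extreme eigenvalues stay at the edge of the limiting spectrum. Let $X=(a_{xy}\xi_{xy})$ be a symmetric $n\times n$ matrix, where the $\xi_{xy}$ are independent copies of a centered variable of variance one and $\sum_y a_{xy}^2=1$ for every $x$. If the largest coefficient $a_*$ tends to zero, the eigenvalues follow the semicircle law on $[-2,2]$. Eigenvalues that remain at positive distance from this interval are called \emph{outliers}.

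For many entry laws, outliers are well understood. Bandeira and van Handel \cite{BvH} proved that for Gaussian or bounded entries there are none when $a_*^2\log n\to0$. Altschuler, Santos, Tikhomirov and Youssef \cite{ASTY} showed that for a large class of sub-Gaussian laws the presence of outliers is decided by the size of $a_*$, whatever the arrangement of the coefficients.

Random signs do not obey this principle. Take for $a$ the normalized adjacency matrix of a $d$-regular graph, where $d\to\infty$ and $d^2\leq\log n$. If the graph is a disjoint union of cliques, then some clique is likely to receive only plus signs, and $\|X\|=\sqrt d$. If the graph is sufficiently tree-like, then $\|X\|\to2$ by a theorem of Mohanty, O'Donnell and Paredes \cite{MOP}. This leaves the problem of finding the feature of $a$ that is responsible for outliers.

The order of magnitude of the norm of a randomly signed matrix has been studied by Seginer \cite{Seginer} and by Lata\l a and \'Swi\k{a}tkowski \cite{LS}, and Lata\l a \cite{Latala} determined it up to universal constants for coefficients in $\{0,1\}$. Estimates up to a constant factor cannot distinguish $2$ from $2+\delta$, so they do not decide whether there are outliers. For equal coefficients, Guionnet and Husson \cite{GH} proved a full large deviation principle for the largest eigenvalue.

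In this paper we show that the responsible feature is the spectral radius of a weighted \emph{non-backtracking matrix}. Giving the sign on each edge $e$ a mean $m_e\in[0,1]$ costs entropy of order $\sum_e m_e^2$. If the non-backtracking matrix with weights $a_em_e$ has spectral radius $\theta>1$, this bias creates an outlier of size about $\theta+1/\theta$ or more. We prove that no other way of creating such an outlier is cheaper by more than a constant factor, apart from a union bound over the $n$ vertices. This solves the problem above when failure probabilities are required to be smaller than every power of $n$. For vertex-transitive graphs it also decides the typical behavior, outside the window in which the cost is of order $\log n$. We do not determine the threshold inside that window.

The use of the non-backtracking matrix and of the Ihara--Bass formula to bound norms is familiar from \cite{Friedman,Bordenave,BBK,MOP}. Unlike these works, we do not enumerate the shapes of closed walks. We bound the norm of an auxiliary graph whose vertices record a set of edges, a device related to the Kikuchi graphs of \cite{WEM}. We then freeze a random sample of that set, which plays the part of a fingerprint in the container method \cite{KW}, and use it to build a test function.

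\section{Motivation from random lifts}
Let $G$ be a $d$-regular graph on $n$ vertices and put $q=d-1$. A signing of the edges defines a double cover of $G$. The eigenvalues of the cover are those of $G$ together with those of the signed adjacency matrix, and the latter are called new. Bilu and Linial \cite{BL} proposed building expanders by repeatedly choosing signings whose new eigenvalues are small. The benchmark is the Ramanujan bound $2\sqrt q$.

Several conditions are known to make a uniformly random signing good. The new eigenvalues are at most $(2+o(1))\sqrt q$ in absolute value if $d\gg\log n$ \cite{BvH}. The same holds if $d$ is at most polylogarithmic and, for some $r\gg(\log\log n)^2$, each ball of radius $r$ contains at most one cycle \cite{MOP}. Agarwal, Chandrasekaran, Kolla and Madan \cite{ACKM} bounded the new eigenvalues by a constant multiple of the largest absolute value of a nontrivial eigenvalue of $G$.

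There is a natural obstruction, analogous to the tangles of Friedman \cite{Friedman}. The non-backtracking spectral radius of a connected subgraph $H$ with a cycle is the growth rate of its universal cover \cite{AFH}. With probability $2^{-|E(H)|}$ all signs on $H$ are positive, and if the growth rate exceeds $\sqrt q$ one expects a large new eigenvalue. When $d$ is large, it can be cheaper to bias many signs slightly than to fix a few, so one must allow weighted subgraphs. Theorem~\ref{thm:main} says that these are the only obstructions.

As an application, Corollary~\ref{cor:paths} gives a single condition covering the hypotheses of \cite{BvH} and \cite{MOP} just stated. It reduces the radius in the second to $(2+\delta)\log_q\log n$, and it applies to graphs with many short cycles, such as the hypercube.

\section{Model and main result}
In this section we state the theorem and its corollaries, and reduce the theorem to two propositions.

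\subsection{The model}
Let $V$ be a set of size $n$. A \emph{profile} is a symmetric matrix $a=(a_{xy})_{x,y\in V}$ with non-negative entries and zero diagonal. Put $a_*=\max a_{xy}$, and let $E$ be the set of pairs $xy=\{x,y\}$ with $a_{xy}>0$. We identify $w\in\R^E$ with a symmetric matrix supported on $E$, and we write $aw$ for the \emph{entrywise} product. Our random matrix is
\[
X=a\sigma,\qquad \sigma\text{ uniform on }\{-1,1\}^E .
\]
Matrix norms are operator norms, and $|m|^2=\sum_{e\in E}m_e^2$.

\begin{defn}[Weighted non-backtracking matrix]
For $w\in\R^E$, let $B_w$ be the matrix indexed by oriented edges with
\[
B_w\big((x,y),(y',z)\big)=w_{y'z}\,\mathbf 1\{y=y',\ z\neq x\}.
\]
Its spectral radius is denoted by $\rho(w)$.
\end{defn}

\begin{defn}[Cost]
For $\theta>0$, let
\[
J(\theta)=\min\big\{|m|^2:\ m\in[0,1]^E,\ \rho(am)\geq\theta\big\},
\]
with $J(\theta)=\infty$ if there is no such $m$.
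\end{defn}

The function $J$ is deterministic and non-decreasing. We treat two kinds of profile together.

\begin{assumption}\label{ass}
Given $a_0>0$, one of the following holds.
\begin{itemize}
\item[(P)] $\sum_ya_{xy}^2=1$ for all $x$, and $a_*\leq a_0$. In this case put $q=1$.
\item[(G)] $a$ is the adjacency matrix of a simple $d$-regular graph with $d\geq3$. In this case put $q=d-1$.
\end{itemize}
In both cases we write $\lambda(\theta)=\theta+q/\theta$ for $\theta\geq\sqrt q$.
\end{assumption}

\begin{notation}
Along a sequence with $n\to\infty$, an event holds \emph{with high probability} if its probability tends to $1$. It holds \emph{with overwhelming probability} if its complement has probability $O(n^{-D})$ for every $D$.
\end{notation}

\subsection{Main result: the probability of an outlier}

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1]$ there are $a_0,c,C>0$, depending only on $\epsilon$, such that under Assumption~\ref{ass}, for every $\theta\geq\sqrt q$,
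\begin{align}
\Prob\big(\|X\|\geq(1+\epsilon)\lambda(\theta)\big)&\ \leq\ 2n\exp\big(-cJ(\theta)\big),\label{eq:upper}\\
\Prob\big(\|X\|\geq\lambda(\theta)\big)&\ \geq\ \exp\big(-CJ((1+\epsilon)\theta)\big).\label{eq:lower}
\end{align}
\end{theorem}

\begin{corollary}\label{cor:criterion}
Consider a sequence of profiles with $n\to\infty$, either of type \textup{(P)} with $a_*\to0$, or of type \textup{(G)} with arbitrary degrees. The following are equivalent.
\begin{enumerate}
\item For every $\delta>0$, we have $\|X\|\leq(2+\delta)\sqrt q$ with overwhelming probability.
\item For every $s>1$, we have $J(s\sqrt q)/\log n\to\infty$.
\end{enumerate}
\end{corollary}

In a vertex-transitive graph a cheap obstruction has many translates, so it affects the typical norm.

\begin{corollary}\label{cor:transitive}
For every $\epsilon\in(0,1]$ there are $c_1,C_1>0$ such that the following holds for every sequence of vertex-transitive graphs of type \textup{(G)} with $n\to\infty$, and every $\theta=\theta_n\geq\sqrt q$.
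\begin{enumerate}
\item If $J(\theta)\geq C_1\log n$, then $\|X\|\leq(1+\epsilon)\lambda(\theta)$ with high probability.
\item If $J((1+\epsilon)\theta)\leq c_1\log n$, then $\|X\|\geq\lambda(\theta)$ with high probability.
\end{enumerate}
\end{corollary}

For a graph, let $\mu_j$ be the largest number of non-backtracking walks of length $j$ with given first and last vertex.

\begin{corollary}\label{cor:paths}
Consider graphs of type \textup{(G)} with $n\to\infty$. Suppose that for some $j=j(n)\geq1$,
\[
\frac{q^{(j+1)/2}}{\mu_j\log n}\longrightarrow\infty .
\]
Then for every $\delta>0$, we have $\|X\|\leq(2+\delta)\sqrt q$ with overwhelming probability.
\end{corollary}

For $j=1$ the hypothesis is $d\gg\log n$. If each ball of radius $j$ contains at most one cycle, then $\mu_j\leq2$. The hypercube has $d=\log_2n$ and $\mu_2=2$, so it satisfies the hypothesis with $j=2$.

\subsection{Proof of Theorem~\ref{thm:main}}
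The lower bound comes from biasing the signs according to an optimal weighting.

\begin{prop}\label{prop:lower}
For every $\epsilon\in(0,1]$ there are $a_0,C>0$ with the following property. Under Assumption~\ref{ass}, if $\theta\geq\sqrt q$ and $m\in[0,1]^E$ satisfies $\rho(am)\geq(1+\epsilon)\theta$, then
\[
\Prob\big(\|X\|\geq\lambda(\theta)\big)\geq e^{-C|m|^2}.
\]
\end{prop}

Proposition~\ref{prop:lower} is proved in Section~\ref{sec:local}. The upper bound comes from an estimate for moments of order up to a small multiple of the cost.

\begin{prop}\label{prop:up}
For every $\epsilon\in(0,1]$ there are $a_0,K>0$ with the following property. Under Assumption~\ref{ass}, if $\theta\geq\sqrt q$ and the integer $k\geq1$ satisfies $Kk<J(\theta)$, then for every $o\in V$,
\[
\E\,(X^{2k})_{oo}\leq\big((1+\epsilon)\lambda(\theta)\big)^{2k}.
\]
\end{prop}

Proposition~\ref{prop:up} is proved in Section~\ref{sec:moments}.

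\begin{proof}[Proof of Theorem~\ref{thm:main} given Propositions~\ref{prop:lower} and~\ref{prop:up}]
For \eqref{eq:lower}, apply Proposition~\ref{prop:lower} to a minimizer in the definition of $J((1+\epsilon)\theta)$. There is nothing to prove if this cost is infinite.

Apply Proposition~\ref{prop:up} with $\epsilon/2$, and put $\beta=(1+\epsilon/2)/(1+\epsilon)\in[3/4,1)$. Since $\|X\|^{2k}\leq\operatorname{tr}X^{2k}$, Markov's inequality bounds the probability in \eqref{eq:upper} by $n\beta^{2k}$ for every integer $k\geq0$ with $Kk<J(\theta)$. If $J(\theta)=\infty$, let $k\to\infty$. Otherwise take $k=\lceil J(\theta)/K\rceil-1$, for which $n\beta^{2k}\leq2n\beta^{2J(\theta)/K}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
Note that $\lambda(s\sqrt q)=(s+1/s)\sqrt q$. Assume (2). Given $\delta$, choose $s>1$ and $\epsilon$ with $(1+\epsilon)(s+1/s)\leq2+\delta$, and use \eqref{eq:upper}. Assume (1). Given $s$, write $s=(1+\epsilon)s_0$ with $s_0>1$ and $\epsilon\in(0,1]$. Since $s_0+1/s_0>2$, \eqref{eq:lower} shows that $\exp(-CJ(s\sqrt q))=O(n^{-D})$ for every $D$.
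\end{proof}

\section{Local analysis}\label{sec:local}
The aim of this section is to detect an outlier using walks of bounded length. We begin with facts about non-backtracking walks that are needed for both bounds.

\subsection{Non-backtracking walks}
For $w\in\R^E$, let $W_\ell(w)$ be the symmetric matrix whose $(x,y)$ entry is the sum, over non-backtracking walks of length $\ell$ from $x$ to $y$, of the product of the weights along the walk. Thus $W_0(w)=I$ and $W_1(w)=w$.

\begin{lemma}\label{lem:power}
If $w\geq0$ entrywise, then $\|W_\ell(w)\|\geq\rho(w)^\ell$ for all $\ell\geq1$. In particular,
\begin{equation}\label{eq:frob}
\rho(am)^2\leq2a_*^2|m|^2\qquad\text{for all }m\in[0,1]^E .
\end{equation}
\end{lemma}
\begin{proof}
The sum of the entries of $B_w^\ell$ is at most $n$ times that of $W_\ell(w)$. Hence $\rho(w)^\ell\leq n^2\|W_\ell(w)\|$. Moreover $W_{j\ell}(w)\leq W_\ell(w)^j$ entrywise, so $\rho(w)^{j\ell}\leq n^2\|W_\ell(w)\|^j$. Take $j$-th roots and let $j\to\infty$. For \eqref{eq:frob}, take $\ell=1$ and use the Frobenius norm.
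\end{proof}

For complex $z$ with $|z|\max_e|w_e|<1$, define $H_w(z)$ by
\[
H_w(z)_{xx}=1+\sum_y\frac{z^2w_{xy}^2}{1-z^2w_{xy}^2},\qquad
H_w(z)_{xy}=-\frac{zw_{xy}}{1-z^2w_{xy}^2}\quad(x\neq y).
\]
Let $S_w$ be the diagonal matrix with entries $\sum_yw_{xy}^2$. The next lemma is a form of the weighted Ihara--Bass formula \cite{WF,BBK}.

\begin{lemma}\label{lem:ib}
\
\begin{enumerate}
\item For small $|z|$, we have $H_w(z)^{-1}=\sum_{\ell\geq0}z^\ell W_\ell(w)$.
\item If $w\geq0$ and $\zeta\geq0$ satisfy $\zeta\max_e w_e<1$ and $\zeta\rho(w)<1$, then $H_w(\zeta)$ is positive definite.
\item If $\sum_yw_{xy}^2\leq1$ for all $x$ and $\max_e|w_e|\leq a_*\leq1/2$, then for $|z|\leq1$,
\[
\big\|H_w(z)-(I-zw+z^2S_w)\big\|\leq2a_* .
\]
\item If $w\in\{-1,0,1\}^E$ and $|z|<1$, then $(1-z^2)H_w(z)=I-zw+z^2(S_w-I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a terminal vertex $y$, and give each edge $e$ the weight $zw_e$. Let $g(x)$ be the total weight of the non-backtracking walks from $x$ to $y$, and let $g(x,x')$ be the weight of those whose first step goes to $x'$. Then $g(x,x')=zw_{xx'}\big(g(x')-g(x',x)\big)$. Combining this with the reversed equation gives
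\[
g(x,x')=\frac{zw_{xx'}g(x')-z^2w_{xx'}^2g(x)}{1-z^2w_{xx'}^2}.
\]
Since $g(x)=\mathbf 1\{x=y\}+\sum_{x'}g(x,x')$, the identity in (1) holds whenever these sums converge absolutely. In the situation of (2) they converge for all $z\in[0,\zeta]$. Thus $H_w(z)$ is a path of invertible symmetric matrices starting at $I$, which proves (2).

The absolute row and column sums of the difference in (3) are at most
\[
\max_x\sum_y\frac{|w_{xy}|^3+|w_{xy}|^4}{1-|w_{xy}|^2}\leq\frac{a_*}{1-a_*}\leq2a_* .
\]
Part (4) follows from the definition.
\end{proof}

\subsection{Planting an outlier}

\begin{lemma}\label{lem:detect}
For every $\epsilon\in(0,1]$ there is $\ell=\ell(\epsilon)$ such that the following holds under Assumption~\ref{ass} with $a_0=\epsilon^2/36$. If $\theta\geq\sqrt q$ and $\|W_\ell(X)\|\geq\frac14((1+\epsilon)\theta)^\ell$, then $\|X\|\geq\lambda(\theta)$.
\end{lemma}
\begin{proof}
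Suppose that $\|X\|<\lambda(\theta)$, and put $r=1/((1+\epsilon/2)\theta)<1$. If $s$ is an eigenvalue of $X$, the roots $\alpha,\alpha'$ of $t^2-st+q$ have modulus at most $\theta$. Hence, for $|z|\leq r$,
\[
|1-zs+qz^2|=|1-z\alpha|\,|1-z\alpha'|\geq(1-r\theta)^2\geq\epsilon^2/9 .
\]
So the normal matrix $(1+qz^2)I-zX$ has an inverse of norm at most $9/\epsilon^2$. Lemma~\ref{lem:ib}(3) in case (P), and Lemma~\ref{lem:ib}(4) in case (G), give $\|H_X(z)^{-1}\|\leq18/\epsilon^2$ for $|z|\leq r$. By Lemma~\ref{lem:ib}(1) and Cauchy's estimate,
\[
\|W_\ell(X)\|\leq18\epsilon^{-2}\big((1+\epsilon/2)\theta\big)^\ell .
\]
It remains to choose $\ell$ with $72\epsilon^{-2}(1+\epsilon/2)^\ell<(1+\epsilon)^\ell$.
\end{proof}

We use Bonami's inequality \cite[Ch.~9]{OD}. It states that if $Y=\sum_jY_j$ is the decomposition of a function of $\sigma$ into homogeneous multilinear polynomials, then
\[
\Big\|\sum_js^jY_j\Big\|_{L^{p_2}}\leq\|Y\|_{L^{p_1}}\qquad\text{for }1<p_1\leq p_2\text{ and }0\leq s\leq\sqrt{\frac{p_1-1}{p_2-1}} .
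\]

\begin{lemma}\label{lem:plant}
For every $\ell\geq1$ there is $C_\ell$ with the following property. Let $m\in[0,1]^E$ and $t\geq\max(1/2,|m|^2)$. Let $f\geq0$ be a unit eigenvector for the largest eigenvalue of $W_\ell(am)$, and put $Y=\langle f,W_\ell(X)f\rangle$. Then
\[
\Prob\big(|Y|\geq\tfrac38\|W_\ell(am)\|\big)\geq e^{-C_\ell t}.
\]
\end{lemma}
\begin{proof}
We may assume $W_\ell(am)\neq0$. Let $Z=\prod_e(1+m_e\sigma_e)$. Then $Z\geq0$, $\E Z=1$ and $\E Z^2\leq e^t$. Under the density $Z$ the signs are independent with means $m_e$. For non-negative integers $n_e$ we therefore have $\E[Z\prod_e\sigma_e^{n_e}]\geq\prod_em_e^{n_e}$. Summing over walks gives
\[
\E[ZY]\geq\langle f,W_\ell(am)f\rangle=\|W_\ell(am)\| .
\]
Put $p=4t\geq2$. Interpolation between $L^1$ and $L^2$ gives $\|Z\|_{L^{p/(p-1)}}\leq\|Z\|_{L^2}^{2/p}\leq e^{1/4}$. By H\"older's inequality, $\|Y\|_{L^p}\geq\frac34\|W_\ell(am)\|$.

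The function $Y$ has degree at most $\ell$. Apply Bonami's inequality with exponents $p$ and $2p$ at $\ell+1$ fixed values of $s$ in $[0,1/2]$. Lagrange's formula expresses $Y$ as a linear combination of the resulting functions, so $\|Y\|_{L^{2p}}\leq C'_\ell\|Y\|_{L^p}$. The Paley--Zygmund inequality for $|Y|^p$ now yields
\[
\Prob\big(|Y|\geq\tfrac12\|Y\|_{L^p}\big)\geq(1-2^{-p})^2(C'_\ell)^{-2p}\geq e^{-C_\ell t}.\qedhere
\]
\end{proof}

\subsection{Conclusion: the lower bound and results for graphs}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take $a_0$ and $\ell$ from Lemma~\ref{lem:detect}. By Lemma~\ref{lem:power}, we have $|m|^2\geq1/2$ and $\|W_\ell(am)\|\geq((1+\epsilon)\theta)^\ell$. Apply Lemma~\ref{lem:plant} with $t=|m|^2$. Since $\|W_\ell(X)\|\geq|Y|$, Lemma~\ref{lem:detect} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transitive}]
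Part (1) follows from \eqref{eq:upper} with $C_1=2/c$. For (2), take $\ell$ from Lemma~\ref{lem:detect} and let $c_1=1/(2C_\ell)$. Let $m$ attain $t=J((1+\epsilon)\theta)$. By \eqref{eq:frob}, $d\leq2t+1$.

Obtain $m'$ from $m$ by replacing all values below $d^{-\ell}/3$ by zero. The non-negative matrix $W_\ell(m)-W_\ell(m')$ has row sums at most $1/3$, so
\[
\|W_\ell(m')\|\geq\tfrac23((1+\epsilon)\theta)^\ell .
\]
The event of Lemma~\ref{lem:plant} for $m'$ has probability at least $n^{-1/2}$, and it implies $\|X\|\geq\lambda(\theta)$ by Lemma~\ref{lem:detect}.

The support of $m'$ has at most $9td^{2\ell}$ edges, and $f$ is supported on their endpoints. So the event depends only on the signs inside the $\ell$-neighborhood $U$ of these endpoints, and $|U|\leq(\log n)^{O(1)}$. A uniformly random automorphism moves $U$ to a set meeting a given set $U'$ with probability at most $|U||U'|/n$. We can therefore choose greedily at least $n/|U|^2$ disjoint translates of $U$. The translated events are independent, so one of them occurs with high probability.
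\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:paths}]
Let $m\in[0,1]^E$ and put $s_x=\sum_ym_{xy}^2$. The weight of a walk of length $j+1$ is at most the product of the weights of its first and last edges. Among the non-backtracking walks of this length from $x$ to $y$, at most $\mu_j$ have a given first edge, and at most $\mu_j$ have a given last edge. The Cauchy--Schwarz inequality gives $W_{j+1}(m)_{xy}\leq\mu_j\sqrt{s_xs_y}$. Hence $\|W_{j+1}(m)\|\leq2\mu_j|m|^2$, and by Lemma~\ref{lem:power},
\begin{equation}\label{eq:moore}
J(\theta)\geq\frac{\theta^{j+1}}{2\mu_j}.
\end{equation}
Now apply Corollary~\ref{cor:criterion}.
\end{proof}

\begin{obs}
For $j\in\{1,2,3,5\}$ and girth greater than $2j$, the exponent in \eqref{eq:moore} is optimal.
\end{obs}
\begin{proof}
Let $q\geq16$, and let $s\in[2\sqrt q,4\sqrt q)$ be a power of two. The incidence graph $H$ of a generalized $(j+1)$-gon of order $s$ is $(s+1)$-regular, has girth $2j+2$, and has $O(s^{j+1})$ edges. Any $d$-regular graph containing $H$ thus has $J(2\sqrt q)=O(q^{(j+1)/2})$. To obtain such a graph with the same girth, attach $d-s-1$ half-edges to each vertex of $H$. Take a regular bipartite graph of girth at least $2j+2$ whose degree is the total number of these half-edges, and properly color its edges by them. Replace each of its vertices by a copy of $H$, joining half-edges as the coloring prescribes.
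\end{proof}

\section{Moment expansion}\label{sec:moments}
In this section we prove Proposition~\ref{prop:up}. Graphs of bounded degree are handled first, since they need only the sampling argument. For small entries we also construct a test function from the sample.

\subsection{The trace method and sets of edges}
Fix $o\in V$ and $k\geq1$. A \emph{state} is a pair $(x,F)$, where $x\in V$, $F\subseteq E$, $|F|\leq k$, and the set of vertices of odd degree in $F$ is $\{o\}\triangle\{x\}$. Define a symmetric non-negative matrix $T$ on the states by
\[
T\big((x,F),(y,F\triangle\{xy\})\big)=a_{xy},
\]
with all other entries zero.

\begin{lemma}\label{lem:trace}
We have $\E(X^{2k})_{oo}\leq\|T\|^{2k}$.
\end{lemma}
\begin{proof}
The expectation is the total $a$-weight of the closed walks of length $2k$ at $o$ that use every edge an even number of times. After $i$ steps of such a walk, at most $\min(i,2k-i)\leq k$ edges have been used an odd number of times. Recording these edges identifies the walks with the closed walks of $T$ at $(o,\emptyset)$. So the expectation is a diagonal entry of $T^{2k}$.
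\end{proof}

\begin{lemma}\label{lem:thin}
Let $T'$ be a random symmetric matrix obtained by replacing some entries of $T$ by zero. Suppose that each nonzero entry is replaced with probability at most $p$, and that always $\|T'\|\leq\Lambda$. Then $(1-p)\|T\|\leq\Lambda$.
\end{lemma}
\begin{proof}
For a non-negative unit Perron vector $\Psi$ of $T$, we have $\Lambda\geq\E\langle\Psi,T'\Psi\rangle\geq(1-p)\|T\|$.
\end{proof}

\begin{notation}\label{not:R}
For $\eta\in(0,1)$, let $R\subseteq E$ contain each edge independently with probability $\eta$. In each application we declare certain states to be \emph{retained}. The matrix $T'$ keeps the entry between $(x,F)$ and $(y,F\triangle\{xy\})$ exactly when both states are retained and $xy\notin R$. Thus $F\cap R$ is constant on each connected component of $T'$.
\end{notation}

\subsection{Graphs of bounded degree}

\begin{lemma}\label{lem:bounded}
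For every $\epsilon>0$ and $d_0$ there is $K$ such that in case \textup{(G)}, if $d\leq d_0$, $\theta\geq\sqrt q$ and $Kk<J(\theta)$, then $\|T\|\leq(1+\epsilon)\lambda(\theta)$.
\end{lemma}
\begin{proof}
Choose $\eta\in(0,1/3)$ with $(1-3\eta)^{-1}\leq1+\epsilon$, and an integer $r$ with $(1-\eta)^r\leq\eta$. Retain $(x,F)$ if $x$ is within distance $r$ of $o$ or of an endpoint of an edge of $F\cap R$. If $x$ is at distance greater than $r$ from $o$, then by parity $F$ contains a path from $x$ to $o$. One of the first $r$ edges of this path lies in $R$ with probability at least $1-\eta$. So each entry of $T$ is lost with probability at most $3\eta$.

Consider a component of $T'$ consisting of retained states. All its vertices $x$ lie in the $r$-neighborhood $U$ of a fixed set of at most $2k+1$ vertices. A walk in the component is determined by its initial state and its projection to $U$. Hence the norm of the component is at most that of the adjacency matrix $A_U$ of the subgraph induced on $U$.

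This subgraph has at most $Kk$ edges, where $K=3d_0^{r+2}$. Its indicator $m$ therefore satisfies $\rho(m)<\theta$. By Lemma~\ref{lem:ib}(2) and (4) with $\zeta=1/\theta$, the matrix $(1+q\zeta^2)I-\zeta A_U$ is positive definite. Since $A_U$ is non-negative, this gives $\|A_U\|\leq\lambda(\theta)$. Now use Lemma~\ref{lem:thin}.
\end{proof}

\subsection{A self-consistent weighting}\label{sub:fixed}
In this subsection and the next we work in case (P). Let $h\geq14$ be an integer, and define in order
\begin{gather*}
\eta=\frac1h,\qquad L=\frac4{\eta^2},\qquad\gamma=\frac\eta L,\qquad N=\frac L\eta,\\
\tau_*=N^{2h},\qquad Q=\frac{25N\tau_*}{\eta\gamma},\qquad K=\frac{200Q^2}{\eta^2}.
\end{gather*}
Choose $a_0>0$ so small that
\begin{equation}\label{eq:a0}
4a_0\leq\eta,\qquad3a_0^2\tau_*^2\leq\eta,\qquad8a_0^2\leq\eta^2\gamma .
\end{equation}
Let $\theta\geq1$ satisfy $Kk<J(\theta)$, and put $\zeta=1/\theta$. The hypothesis on the cost is used only in the following lemma.

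\begin{lemma}\label{lem:fixed}
Let $b\colon V\to[0,\infty)$ satisfy $\sum_xb_x\leq2k$. There is $u\colon V\to(0,\infty)$ such that, with
\[
m_{xy}=\min(1,\zeta a_{xy}u_xu_y),\qquad s_x=\sum_ya_{xy}^2m_{xy}^2,
\]
every $x$ satisfies $u_x\geq Q\sqrt{b_x}$ and
\begin{equation}\label{eq:super}
\zeta\sum_ya_{xy}m_{xy}u_y\leq(1+\eta+\zeta^2s_x)\,u_x\leq3u_x .
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal M=\{m\in[0,1]^E:|m|^2\leq Kk\}$. Every $m\in\mathcal M$ has $\rho(am)<\theta$. By Lemma~\ref{lem:ib}(2), (3) and \eqref{eq:a0}, all eigenvalues of
\[
P_m=(1+\eta)I-\zeta\,am+\zeta^2S_{am}
\]
are at least $\eta/2$. The diagonal entries of $P_m$ are at most $3$. It follows that
\begin{equation}\label{eq:three}
\zeta\langle f,(am)f\rangle\leq3\|f\|^2\qquad\text{for all }f\in\R^V\text{ and }m\in\mathcal M .
\end{equation}
It also follows that $I-P_m/3$ is entrywise non-negative, with spectral radius less than $1$. The Neumann series then gives $P_m^{-1}\geq I/3$ entrywise.

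Put $g_x=3Q\sqrt{b_x+1/n}$. For $m\in\mathcal M$, let $u=P_m^{-1}g$. Then
\[
u_x\geq g_x/3,\qquad\|u\|^2\leq4\|g\|^2/\eta^2\leq108Q^2k/\eta^2 .
\]
Define $m'_{xy}=\min(1,\zeta a_{xy}u_xu_y)$. We claim that $m'\in\mathcal M$. If not, there is $\kappa\in(0,1)$ such that $m''=\kappa m'$ has $|m''|^2=Kk$. Then $m''\in\mathcal M$, and \eqref{eq:three} gives
\[
Kk\leq\sum_{xy\in E}m''_{xy}\,\zeta a_{xy}u_xu_y=\frac\zeta2\langle u,(am'')u\rangle\leq\frac32\|u\|^2\leq\frac{162Q^2k}{\eta^2},
\]
a contradiction. Thus $m\mapsto m'$ is a continuous self-map of the compact convex set $\mathcal M$. By Brouwer's theorem it has a fixed point. For the corresponding $u$, the relation $P_mu=g\geq0$ gives \eqref{eq:super}.
\end{proof}

We record three consequences of \eqref{eq:super}. For every $x$,
\begin{align}
\zeta^2\sum_{y:\,m_{xy}<1}a_{xy}^2u_y^2&\leq3,\label{eq:unsat}\\
\zeta\sum_{y:\,m_{xy}=1}a_{xy}u_y&\leq3u_x,\label{eq:sat}\\
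s_x&\leq3a_*^2u_x^2.\label{eq:s}
\end{align}
For \eqref{eq:unsat}, substitute $m_{xy}=\zeta a_{xy}u_xu_y$ and divide by $u_x>0$. For \eqref{eq:s}, use $a_{xy}^2m_{xy}^2\leq a_*^2m_{xy}\,\zeta a_{xy}u_xu_y$.

\subsection{Analysis of the states}
We now specify the retained states. For each $F_0\subseteq E$ with $|F_0|\leq k$, fix one function $u$ given by Lemma~\ref{lem:fixed} for $b_x=\deg_{F_0}(x)$. To a state $(x,F)$ we attach the data $b,u,m,s$ belonging to $F_0=F\cap R$. By Notation~\ref{not:R}, these data are constant on the components of $T'$.

Choose $i$ uniformly in $\{1,\dots,h\}$, independently of $R$, and put $\tau=N^{2i}\leq\tau_*$. Call a vertex $y$ \emph{heavy} if $u_y\geq N\tau$, and \emph{light} if $u_y<\tau/N$. A light vertex has $b_y=0$, because $u_y<Q$.

\begin{defn}
The state $(x,F)$ is retained if the following hold.
\begin{itemize}
\item[(R1)] The vertex $x$ is heavy or light.
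\item[(R2)] $\deg_F(x)\leq L\max(1,b_x)$.
\item[(R3)] For every $\alpha>0$,
\[
\sum_{\substack{y:\,a_{xy}\leq\alpha\\ \deg_F(y)>0}}a_{xy}^2\geq\gamma\theta^2
\quad\Longrightarrow\quad
\sum_{\substack{y:\,a_{xy}\leq\alpha\\ b_y>0}}a_{xy}^2\geq\frac{\eta\gamma\theta^2}2 .
\]
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:retained}
Each state is retained with probability at least $1-3\eta$.
\end{lemma}
\begin{proof}
The intervals $[N^{2i-1},N^{2i+1})$ are disjoint. So, given $R$, condition (R1) fails with probability at most $\eta$.

Condition (R2) is automatic unless $D=\deg_F(x)>L$. The variable $b_x$ is binomial with parameters $D$ and $\eta$. By Chebyshev's inequality, $\Prob(b_x<\eta D/2)\leq4/(\eta D)\leq\eta$. Outside this event $D\leq Lb_x$.

For (R3), it suffices to consider the least $\alpha$ for which the hypothesis holds, if there is one. This $\alpha$ does not depend on $R$. Let $M\geq\gamma\theta^2$ be the sum on the left. For each $y$ in that sum, choose an edge $e_y\in F$ at $y$. The sum on the right is at least
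\[
Z=\sum_ya_{xy}^2\mathbf 1\{e_y\in R\}.
\]
Each edge is chosen at most twice, so $\E Z=\eta M$ and $\operatorname{Var}Z\leq2a_*^2\eta M$. By Chebyshev's inequality and \eqref{eq:a0}, $\Prob(Z<\eta M/2)\leq8a_*^2/(\eta\gamma)\leq\eta$.
\end{proof}

The next lemma says that, in a retained state, the light neighbors already touched by $F$ carry little variance.

\begin{lemma}\label{lem:touched}
If $(x,F)$ is retained, then
\[
\sum_{y\text{ light},\ \deg_F(y)>0}a_{xy}^2\leq\gamma\theta^2 .
\]
\end{lemma}
\begin{proof}
Put $\alpha=3\tau\theta/u_x$, and let $y$ be light. If $m_{xy}<1$, then \eqref{eq:unsat} at $y$ gives $\zeta a_{xy}u_x\leq\sqrt3$. If $m_{xy}=1$, then \eqref{eq:sat} at $y$ gives $\zeta a_{xy}u_x\leq3\tau$. In either case $a_{xy}\leq\alpha$.

A vertex $z$ with $b_z>0$ has $u_z\geq Q$. Applying \eqref{eq:unsat} and \eqref{eq:sat} at $x$, we obtain
\[
\sum_{\substack{z:\,a_{xz}\leq\alpha\\ b_z>0}}a_{xz}^2\leq\frac{3\theta^2}{Q^2}+\alpha\,\frac{3\theta u_x}Q\leq\frac{12\tau\theta^2}Q<\frac{\eta\gamma\theta^2}2 .
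\]
So the hypothesis of (R3) fails for this $\alpha$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:schur}
For every choice of $R$ and $i$, we have $\|T'\|\leq(1+6\eta)(\theta+\zeta)$.
\end{lemma}
\begin{proof}
Fix a component of $T'$ consisting of retained states. By the Schur test, it suffices to find a positive function $\Phi$ on it with $T'\Phi\leq(1+6\eta)(\theta+\zeta)\Phi$.

Put $v_y=u_y/\tau$ if $y$ is heavy, and $v_y=1$ otherwise. For $xy\in E$, put
\[
\omega_{xy}=\min(1,\zeta a_{xy}v_xv_y).
\]
Define $\pi(0)=\pi(1)=1$ and $\pi(j+2)=(j+1)\pi(j)$. Our test function is
\[
\Phi(x,F)=v_x\prod_{e\in F}\omega_e\prod_{z\text{ light}}\pi\big(\deg_F(z)+\mathbf 1\{z=x\}\big).
\]
Note that
\begin{equation}\label{eq:light}
a_{xy}\omega_{xy}\frac{v_y}{v_x}\leq\zeta a_{xy}^2\qquad\text{if $y$ is light.}
\end{equation}

Consider an entry of $T'$ from $(x,F)$ to $(y,F\triangle\{xy\})$. Let
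\[
r_y=a_{xy}\,\frac{\Phi(y,F\triangle\{xy\})}{\Phi(x,F)} .
\]

Suppose that $xy\notin F$. The quantity $\deg_F(z)+\mathbf 1\{z=x\}$ changes only at $z=y$, where it increases by $2$. So $r_y=a_{xy}\omega_{xy}v_y/v_x$ if $y$ is heavy, and there is an additional factor $1+\deg_F(y)$ if $y$ is light. In the latter case $\deg_F(y)\leq L$, by (R2) for the target state.

Suppose that $xy\in F$. The same quantity changes only at $z=x$, where it decreases by $2$. Put $\kappa=\deg_F(x)$ if $x$ is light and $\kappa=1$ if $x$ is heavy. Considering separately $\omega_{xy}=1$ and $\omega_{xy}<1$, we find
\[
r_y=\frac{a_{xy}v_y}{\kappa\,\omega_{xy}v_x}\leq a_{xy}\omega_{xy}\frac{v_y}{v_x}+\frac{\theta}{\kappa v_x^2}.
\]

We sum over $y$. By \eqref{eq:light} and Lemma~\ref{lem:touched}, the additional factors from the first case contribute at most $L\zeta\gamma\theta^2=\eta\theta$. Therefore
\begin{equation}\label{eq:split}
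\frac{(T'\Phi)(x,F)}{\Phi(x,F)}\leq\Sigma_1+\Sigma_2+\eta\theta,
\end{equation}
where
\[
\Sigma_1=\sum_{y\text{ heavy or light}}a_{xy}\omega_{xy}\frac{v_y}{v_x},\qquad
\Sigma_2=\begin{cases}\theta&\text{if $x$ is light,}\\ \theta\deg_F(x)/v_x^2&\text{if $x$ is heavy.}\end{cases}
\]

\emph{Suppose that $x$ is light.} By \eqref{eq:light}, the light vertices contribute at most $\zeta$ to $\Sigma_1$. For heavy $y$ with $m_{xy}<1$, we bound the term by $\zeta a_{xy}^2u_y^2/\tau^2$ and use \eqref{eq:unsat}. For heavy $y$ with $m_{xy}=1$, we bound it by $a_{xy}u_y/\tau$ and use \eqref{eq:sat}. This gives
\[
\Sigma_1\leq\zeta+\frac{3\theta}{\tau^2}+\frac{3\theta u_x}\tau\leq\zeta+\frac{6\theta}N\leq\zeta+\eta\theta .
\]
So the right side of \eqref{eq:split} is at most $\theta+\zeta+2\eta\theta$.

\emph{Suppose that $x$ is heavy.} Since $u_x\geq N\tau$, $u_x\geq Q\sqrt{b_x}$ and $Q\geq N\tau$, we have $v_x^2\geq N^2\max(1,b_x)$. By (R2),
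\[
\Sigma_2\leq\theta L/N^2\leq\eta\theta .
\]
If $y$ is heavy, then $\omega_{xy}\leq m_{xy}$, so its term in $\Sigma_1$ is at most $a_{xy}m_{xy}u_y/u_x$. If $y$ is light, then $s_y\leq\eta$ by \eqref{eq:s} and \eqref{eq:a0}. Hence \eqref{eq:super} at $y$ gives $\zeta a_{xy}m_{xy}u_x\leq(1+2\eta)u_y$. By \eqref{eq:light}, the term of $y$ is then at most
\[
\zeta a_{xy}^2\leq\zeta a_{xy}^2(1-m_{xy}^2)+(1+2\eta)\,a_{xy}m_{xy}\frac{u_y}{u_x}.
\]
Summing over $y$ and using \eqref{eq:super} at $x$, we obtain
\begin{align*}
\Sigma_1&\leq(1+2\eta)\Big(\zeta(1-s_x)+\sum_ya_{xy}m_{xy}\frac{u_y}{u_x}\Big)\\
&\leq(1+2\eta)\big(\zeta(1-s_x)+(1+\eta)\theta+\zeta s_x\big)\\
&\leq(1+4\eta)(\theta+\zeta).
\end{align*}
So the right side of \eqref{eq:split} is at most $(1+6\eta)(\theta+\zeta)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:up}}
By Lemma~\ref{lem:trace}, it suffices to show that $\|T\|\leq(1+\epsilon)\lambda(\theta)$.

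In case (P), Lemma~\ref{lem:retained} shows that each entry of $T$ is lost with probability at most $7\eta$. Lemmas~\ref{lem:thin} and~\ref{lem:schur} give
\[
\|T\|\leq\frac{1+6\eta}{1-7\eta}\Big(\theta+\frac1\theta\Big).
\]
Choose $h=1/\eta$ so large that the first factor is at most $1+\epsilon$. The constants $a_0$ and $K$ of Section~\ref{sub:fixed} then depend only on $\epsilon$.

In case (G), take the constants $a_0,K$ of case (P) for $\epsilon/3$. Choose $d_0$ such that $d^{-1/2}\leq a_0$ and $d/q\leq1+\epsilon/3$ whenever $d>d_0$. For such $d$, the profile $a/\sqrt d$ is of type (P). Put $\theta'=\max(\theta,\sqrt d)$. The cost of $\theta'/\sqrt d$ for this profile is $J(\theta')\geq J(\theta)>Kk$. Since $t+d/t$ is minimal at $t=\sqrt d$, case (P) gives
\[
\|T\|\leq\Big(1+\frac\epsilon3\Big)\Big(\theta'+\frac d{\theta'}\Big)\leq\Big(1+\frac\epsilon3\Big)\Big(\theta+\frac d\theta\Big)\leq(1+\epsilon)\lambda(\theta).
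\]
For $d\leq d_0$, apply Lemma~\ref{lem:bounded}. Taking the largest of the constants $K$ completes the proof. \qed

\subsection{Open Problems}
We close with three questions that Theorem~\ref{thm:main} does not answer.

\begin{problem}
The constants $c$ and $C$ in Theorem~\ref{thm:main} differ. Is there a variational formula for the exact exponential rate, valid for all profiles and extending \cite{GH}?
\end{problem}

\begin{problem}
When the cost is $O(\log n)$, the typical norm also depends on how many cheap weightings there are. Which count of them decides whether outliers occur with high probability?
\end{problem}

\begin{problem}
What replaces $\theta+q/\theta$ when the rows of the profile have different Euclidean norms?
\end{problem}

\end{document}
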